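\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[small,bf,hang]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Non-Hamiltonian Cubic Graphs of High Cyclic Connectivity:\\
Six for Bipartite Graphs and Seven in General}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf keywords: } hamiltonian cycle, cubic, bipartite, cyclic connectivity,
Georges--Kelmans graph, Coxeter graph

\begin{abstract}
Brinkmann, Goedgebeur and McKay proved that the Georges--Kelmans graph is a
smallest non-hamiltonian 3-connected bipartite cubic graph, and that any other
example of the same order has cyclic connectivity~6. They constructed
cyclically 5-connected examples, the smallest on 300 vertices, and asked whether
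higher cyclic connectivity is possible at any order. We show that it is. There
are infinitely many non-hamiltonian cyclically 6-connected bipartite cubic
graphs, and one of them has 294 vertices.

Without bipartiteness we go one step further and construct infinitely many
non-hamiltonian cyclically 7-connected cubic graphs. So the Coxeter graph is not
the only such graph, contrary to the strongest form of a conjecture attributed
to Thomassen. In both families every cycle misses a fixed positive fraction of
the vertices. The proofs do not use a computer.
\end{abstract}

\section{Introduction}

All graphs in this article are finite and loopless, and parallel edges occur
only in multigraphs. For a set $S$ of vertices in a graph of maximum degree~3,
let $e(S)$ be the number of edges with both ends in $S$ and put
$\partial(S)=3|S|-2e(S)$. In a cubic graph this is the number of edges leaving
$S$. If $S$ induces a forest with $c$ components, then
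\begin{equation}\label{eq:forest}
\partial(S)=|S|+2c .
\end{equation}
A cubic graph is \emph{cyclically $k$-connected} if $\partial(S)\ge k$ whenever
both $S$ and its complement contain a cycle.

Tutte~\cite{Tutte71} suggested in 1971 that 3-connected bipartite cubic graphs
might all be hamiltonian. The first counterexample is due to
Horton~\cite[p.~240]{BM}, and the first cyclically 4-connected one to Ellingham
and Horton~\cite{EH}. Georges~\cite{Georges} and Kelmans~\cite{Kelmans} brought
the order down to~50. Brinkmann, Goedgebeur and McKay~\cite{BGM} proved that 50
is the minimum, and that a second counterexample on 50 vertices would have girth
and cyclic connectivity exactly~6. For planar graphs Tutte's statement is
Barnette's conjecture, of which a proof was announced in 2026~\cite{OpenAI,Li}.

In~\cite{BGM} one also finds an infinite family of cyclically 5-connected
counterexamples, starting at 300 vertices, and the question of whether the
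cyclic connectivity can be higher. As far as we know, 5 has remained the record;
see the recent account in~\cite{Jooken}. Our first result answers the question
and lowers the order at the same time.

\begin{theorem}\label{thm:six}
For every $m\ge1$ there is a cyclically 6-connected bipartite cubic graph on
$294m$ vertices in which every cycle misses at least $m$ vertices. For $m\ge3$
this graph has no hamiltonian path.
\end{theorem}

If bipartiteness is not required, cyclically 6-connected examples have long been
known, for instance the flower snarks~\cite{Isaacs}. M\'a\v{c}ajov\'a and
Maz\'ak~\cite{MM} gave families of cyclic connectivity 4, 5 and 6 in which every
cycle misses a fixed fraction of the vertices; see also~\cite{Mazak}. A
conjecture attributed to Thomassen says that cubic graphs of sufficiently large
cyclic connectivity are hamiltonian. In its strongest form it says that the
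Coxeter graph, to our knowledge the only example found so far, is the only
non-hamiltonian cyclically 7-connected cubic graph. Our second result disproves
this form.

\begin{theorem}\label{thm:seven}
For every $m\ge1$ there is a cyclically 7-connected cubic graph on $796m$
vertices in which every cycle misses at least $m$ vertices. For $m\ge3$ this
graph has no hamiltonian path.
\end{theorem}

We do not decide whether the cyclic connectivity can be arbitrarily large, nor
whether the Georges--Kelmans graph is the unique counterexample of order~50.

Both theorems come from one operation. It is an analogue for hamiltonian cycles
of Kochol's superposition of snarks~\cite{Kochol}, and it joins three parts by
common neighbours as in the triple-operation of~\cite{BGM}. Its input is a graph
without a spanning closed trail, together with two vertices that lie on opposite
sides of every small cyclic cut. For Theorem~\ref{thm:six} the Georges--Kelmans
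graph is such a graph. For Theorem~\ref{thm:seven} no cubic graph will do, since
deleting two of its vertices leaves a part attached by only six edges. We get
around this by nesting five Coxeter graphs so that one of the two vertices has
degree~5. The nesting draws on Isaacs' dot product~\cite{Isaacs} and again on
the ideas of~\cite{Kochol}.

Section~\ref{sect:criterion} gives a criterion for cyclic connectivity, and
Section~\ref{sect:operation} describes the operation. The two theorems are
proved in Sections~\ref{sect:six} and~\ref{sect:seven}, and
Section~\ref{sect:open} states what remains open.

\section{A criterion for cyclic connectivity 6 and 7}
\label{sect:criterion}

Let $k\in\{6,7\}$. A \emph{$k$-cell} is a graph with $k$ pairwise non-adjacent
vertices of degree~2, its \emph{terminals}, and all other vertices of degree~3,
in which $\partial(S)\ge k$ for every set $S$ that contains a cycle.

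\begin{lemma}\label{lem:criterion}
Let $k\in\{6,7\}$ and let $\Gamma$ be a cubic graph whose vertex set is
partitioned into induced $k$-cells and single vertices, called \emph{joints}.
Suppose that:
\begin{itemize}
\itemsep=0pt
\item[(i)] the neighbours of each joint lie in three different cells;
\item[(ii)] $\partial(U)\ge k$ for every union $U$ of cells and joints that
includes some but not all of the cells;
\item[(iii)] if $k=7$ and two edges join the same two cells, then in at least
one of these cells their ends have no common neighbour.
\end{itemize}
Then $\Gamma$ is cyclically $k$-connected.
\end{lemma}

\begin{proof}
Given $S\subseteq V(\Gamma)$ and a cell $P$, let $\alpha_P$ be the number of
terminals of $P$ in $S$, and $\iota_P$ the number of edges of $P$ with exactly
one end in $S$. Then $\partial(S\cap P)=\alpha_P+\iota_P$.

If $\partial(S\cap P)<k$, then $S\cap P$ induces a forest, and
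by~\eqref{eq:forest} its components have at most four vertices. A component with
$n$ vertices and $a$ terminals contributes $n+2-a$ to $\iota_P$. As the
terminals are non-adjacent, $a\le\max(1,n-1)\le3$. So in this case:
\begin{itemize}
\item[$(*)$] Each component contributes at least $\max(2,a)$ to $\iota_P$. If
$a\ge2$ it contributes at least~3, and exactly 3 only if it is a star whose
leaves are its terminals.
\end{itemize}
It follows that $\iota_P\ge\min(\alpha_P,k-\alpha_P)$ for every $S$. If
$\alpha_P\le3$, then $\iota_P\ge\alpha_P$, and removing $P$ from $S$ does not
increase $\partial(S)$. If $\alpha_P\ge4$, then $\iota_P\ge k-\alpha_P$, and
adding all of $P$ to $S$ does not increase $\partial(S)$.

Now suppose that $\partial(S)<k$ and that both $S$ and its complement contain a
cycle. Removing or adding each cell in this way gives a union $U$ of cells and
joints with $\partial(U)<k$. By~(ii), either all cells were removed or all were
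added. After replacing $S$ by its complement if necessary, we therefore have
$\alpha_P\le3$ for every cell $P$.

Fix a cell $P$. Remove from $S$ all other cells and then all joints, each of
which by then has at least two neighbours outside the set. No step increases
$\partial$, so $\partial(S\cap P)<k$. Hence $S\cap P$ induces a forest and $(*)$
applies to every cell.

Let $Z$ be a cycle in $S$. It does not lie in one cell, so by~(i) it meets at
least two cells. In each of them it contains a path between two terminals, which
gives $\iota_P\ge3$. Thus $\partial(S)\ge6$, a contradiction if $k=6$.

If $k=7$, then $Z$ meets exactly two cells $P,P'$, we have
$\iota_P=\iota_{P'}=3$, and no further edge leaves $S$. Every other cell $Q$ has
$\alpha_Q\le\iota_Q=0$. Each joint is adjacent to a terminal of such a cell, so
$S$ contains no joint. Therefore $Z$ contains two edges between $P$ and $P'$. By
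$(*)$, each of $S\cap P$ and $S\cap P'$ is a single star whose leaves are its
terminals. This contradicts~(iii).
\end{proof}

\section{An operation that produces non-hamiltonian cubic graphs}
\label{sect:operation}

A graph is \emph{even} if all its degrees are even, and \emph{supereulerian} if
it has a connected spanning even subgraph. A cubic graph is supereulerian if and
only if it is hamiltonian.

Let $D$ be a graph with two distinguished vertices $s,t$ at distance at least~3,
where $t$ has degree $\ell\ge3$ and all other vertices have degree~3. A
\emph{brick} is a copy of $D-s-t$. Its \emph{inner ports} are the three
neighbours of $s$, and its \emph{outer ports} are the $\ell$ neighbours of $t$.

Let $M$ be a cubic multigraph, and let $M^\circ$ arise from $M$ by subdividing
every edge once. Take one brick for each edge of $M^\circ$ and connect the
bricks as follows.
\begin{itemize}
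\itemsep=0pt
\item At each subdividing vertex, join corresponding inner ports of the two
incident bricks. This gives three \emph{middle edges}.
\item At each vertex of $M$, add $\ell$ new vertices, called \emph{junction
vertices}, and join the $j$-th of them to the $j$-th outer port of each of the
three incident bricks.
\end{itemize}
The result is a cubic graph $\cS(D,M)$. We obtain a second cubic graph
$\cS^+(D,M)$ by subdividing two edges in every triple of middle edges and
joining the two new vertices by an edge, called a \emph{rung}. The two bricks
that belong to an edge of $M$, together with their rung if there is one, form a
\emph{double brick}. It is attached to the rest of the graph by $\ell$ edges at
each end.

\begin{lemma}\label{lem:odd}
Suppose that $D$ is not supereulerian, and let $W$ be a double brick of
$\cS(D,M)$ or $\cS^+(D,M)$. Let $Z$ be a cycle not contained in $W$, or a path
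with both ends outside $W$, that covers all vertices of $W$. In the case of
$\cS(D,M)$, suppose also that $Z$ uses a middle edge of $W$. Then $Z$ uses an
odd number of the $\ell$ edges at each end of $W$.
\end{lemma}

\begin{proof}
Subdivide those middle edges of $W$ that are not yet subdivided, delete the rung
if there is one, and identify the three subdividing vertices to one vertex $s$.
Let the $\ell$ edges at one end of $W$ lead to a new vertex $t$, and those at
the other end to a new vertex $t'$. We now have two copies $D,D'$ of our graph
that share the vertex $s$. The edges of $Z$ define a spanning subgraph $H$ of
$D\cup D'$ in which only $t$ and $t'$ can have odd degree.

Suppose that one of $t,t'$ has even degree in $H$. Then both have, and $H\cap D$
and $H\cap D'$ are even, since neither can have $s$ as its only vertex of odd
degree. By our assumptions $Z$ passes through one of the vertices that were
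identified to $s$, and it also leaves $W$. So, without loss of generality,
$H\cap D$ contains a path from $s$ to $t$. Following $Z$ from any other vertex
of $D$, we reach $s$ or $t$ within $H\cap D$. Thus $H\cap D$ is a connected
spanning even subgraph of $D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:deficit}
Suppose that $D$ is not supereulerian and that $M$ has $2m$ vertices. Let either
\begin{itemize}
\itemsep=0pt
\item[(a)] $\Gamma=\cS(D,M)$, where $D$ is bipartite and cubic and $s,t$ have
the same colour, or
\item[(b)] $\Gamma=\cS^+(D,M)$.
\end{itemize}
Then every cycle of $\Gamma$ misses at least $m$ vertices. If $m\ge3$, then
$\Gamma$ has no hamiltonian path.
\end{lemma}

\begin{proof}
In case (a), all six ports of a brick have the same colour, and the brick has
two more vertices of this colour than of the other. So a subgraph in which every
vertex of the brick has degree~2 contains exactly four edges leaving the brick,
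and at least one of them is a middle edge. The extra assumption in
Lemma~\ref{lem:odd} therefore holds automatically.

Let $Z$ be a cycle. If it lies in one double brick, it misses all $2m\ell$
junction vertices. Otherwise consider a vertex $v$ of $M$. The junction vertices
at $v$ are incident with an even number of edges of $Z$, and this number is not
a sum of three odd numbers. By Lemma~\ref{lem:odd}, $Z$ misses a vertex in one
of the three double bricks at $v$. Each double brick is counted for at most two
vertices $v$, so at least $m$ vertices are missed.

If $m\ge3$ and $Z$ is a hamiltonian path, then for some vertex $v$ of $M$
neither the junction vertices nor the three double bricks at $v$ contain an end
of $Z$. The same count at $v$ gives a contradiction.
\end{proof}

To verify condition (ii) of Lemma~\ref{lem:criterion} we will use the following
term. Given a set $U$ of vertices of $\cS(D,M)$, a vertex of $M^\circ$ is
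\emph{mixed} if one incident brick has all its ports in $U$ and another has none
in $U$. At a mixed subdividing vertex the three middle edges leave $U$. At a
mixed vertex of $M$ at least $\ell$ edges leave $U$, one at each junction
vertex.

\section{Non-hamiltonian cyclically 6-connected bipartite cubic graphs}
\label{sect:six}

Let $X$ consist of a cycle $c_0c_1\dots c_{11}$, six vertices $z_0,\dots,z_5$
with $z_i$ adjacent to $c_i$ and $c_{i+6}$, and the edge $z_0z_3$. Indices of
$c$ are taken modulo 12 and indices of $z$ modulo~6. The vertices of degree~2
are the $z_i$ with $i\in I=\{1,2,4,5\}$.

Adding the edges $z_1z_2$ and $z_4z_5$ to $X$ gives Ellingham's graph on 18
vertices. The next lemma is the known fact that no hamiltonian cycle of that
graph uses both new edges~\cite{EH}. We include a proof for completeness.

\begin{lemma}\label{lem:ellingham}
If two disjoint paths cover $X$ and have the ends $z_1,z_2,z_4,z_5$, then one
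joins $z_1$ to $z_2$ and the other joins $z_4$ to $z_5$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the paths and suppose that the ends are paired
differently. Adding 3 to all indices is an automorphism $\rho$ of $X$. Consider
the hexagon $L=z_1c_1c_2z_2c_8c_7$. Since $z_1$ has degree~1 in $H$, at least
one of $c_1c_2$ and $c_7c_8$ is in $H$. According to whether both or only one of
them is, we find that up to $\rho^2$ one of the following holds:
\begin{itemize}
\itemsep=0pt
\item Type 1: $H$ contains $z_1c_1c_2c_3$ and $z_2c_8c_7c_6$, but neither
$c_0c_1$ nor $c_8c_9$.
\item Type 2: $H$ contains $z_1c_1c_0$, $z_2c_2c_3$ and $c_6c_7c_8c_9$.
\end{itemize}
The same applies to the hexagon $\rho(L)$, with all indices increased by~3. A
hexagon of type~$j$ sends $j$ edges of $H$ to $\{c_0,c_6\}$. Counting degrees at
$c_0,c_6,z_0$ shows that the total number of these edges is 2 if $z_0z_3$ is not
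in $H$, and 3 otherwise.

In the first case both hexagons have type~1, and we may assume that $L$ is as
displayed. Then $c_{11}c_0$ and $c_9c_{10}$ are in $H$. But the edges of $H$
leaving $\rho(L)$ are either $c_5c_6,c_9c_{10}$ or $c_{11}c_0,c_3c_4$, a
contradiction.

In the second case we may assume that $L$ has type~2, as displayed, and that
$\rho(L)$ has type~1. If $H$ contains $z_4c_4c_5c_6$ and $z_5c_{11}c_{10}c_9$,
then it joins $z_4$ to $z_5$. Otherwise it contains neither $c_5c_6$ nor
$c_9c_{10}$, and so it contains the cycle $z_0c_6c_7c_8c_9z_3$. Both are
impossible.
\end{proof}

Take $X$ and a second copy $X'$, whose vertices carry primes. Add vertices
$a_i,a'_i,b_i$ for $i\in I$ and two vertices $w_1,w_2$. Add the four
\emph{connecting paths}
\[
z_1a_1b_1a'_1z'_1,\qquad z_2a_2b_2a'_4z'_4,\qquad
z_4a_4b_4a'_2z'_2,\qquad z_5a_5b_5a'_5z'_5
\]
and the edges
\[
a_1a_2,\quad a_4a_5,\quad a'_1a'_2,\quad a'_4a'_5,\quad w_1w_2,\quad
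w_1b_1,\quad w_1b_5,\quad w_2b_2,\quad w_2b_4 .
\]
This gives a cubic graph $G$ on 50 vertices. It is bipartite: colour
$c_i,c'_i,a_i,a'_i,w_i$ by the parity of $i$ and $z_i,z'_i,b_i$ by the parity of
$i+1$. It is the Georges--Kelmans graph, so the next lemma is
known~\cite{Georges,Kelmans}, but we prove everything we need from the
description just given. We put $s=z_0$ and $t=z'_0$. These two vertices have the
same colour.

\begin{lemma}\label{lem:GK}
The graph $G$ is not hamiltonian.
\end{lemma}

\begin{proof}
Let $Y$ be the subgraph induced by $X$ and the $a_i$, and define $Y'$ likewise.
A hamiltonian cycle $H$ meets $Y$ in one or two paths whose ends are among the
$a_i$.

Two paths must join $a_1$ to $a_2$ and $a_4$ to $a_5$. This is clear if one of
them is a single edge, and otherwise it follows from Lemma~\ref{lem:ellingham}.
A single path has 22 vertices, so its ends have different colours. If the ends
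were $a_1,a_2$, the path would contain $a_1z_1$, $z_4a_4a_5z_5$ and $z_2a_2$,
and deleting the $a_i$ would leave two paths contradicting
Lemma~\ref{lem:ellingham}. The ends $a_4,a_5$ are excluded in the same way, so
the ends are $a_1,a_4$ or $a_2,a_5$.

Thus, through $Y$, the cycle $H$ links either both of the pairs
$\{b_1,b_2\},\{b_4,b_5\}$ or just one of the pairs $\{b_1,b_4\},\{b_2,b_5\}$.
Through $Y'$ it links either both of $\{b_1,b_4\},\{b_2,b_5\}$ or just one of
$\{b_1,b_2\},\{b_4,b_5\}$. If two pairs are linked on at least one side, then
$H$ contains a cycle that avoids $w_1$. If one pair is linked on each side, then
some $b_i$ is in neither pair and has degree at most~1 in $H$.
\end{proof}

\begin{lemma}\label{lem:sixcell}
The graph $G-s-t$ is a 6-cell.
\end{lemma}

\begin{proof}
The six terminals have the same colour, so they are non-adjacent. For the
condition on $\partial$ we use the bipartite cubic graph
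$X^+=X+z_1z_4+z_2z_5$. It has no 4-cycle, because every cycle contains some
$c_i$ and the six second neighbours $c_{i\pm2},z_{i\pm1},c_{i+6},z_{i+3}$ of
$c_i$ are distinct.

\medskip
\noindent\textit{Claim 1: } In $X^+$, every set $T$ with $4\le|T|\le14$ has
$\partial(T)\ge6$.

\noindent\textit{Proof: } By passing to the complement, assume that $|T|\le9$.
Let the colour classes of $T$ have sizes $n_1\le n_2$. Let $\sigma$ be the sum
of $\max(d-1,0)$ over the second class, where $d$ is the degree within $T$. Then
$e(T)\le n_2+\sigma$, so $\partial(T)\ge 3n_1+n_2-2\sigma$. Since there is no
4-cycle, the sum of $\binom d2$ over the second class is at most
$\binom{n_1}2$, and in particular $\sigma\le\binom{n_1}2$. This gives the claim
for $n_1=1,2,3$, and $n_1=0$ is trivial. If $n_1=4$, then $\sigma\le5$: either
some $d$ equals 3 and contributes less to $\sigma$ than $\binom d2$, or
$\sigma\le n_2\le5$. Hence $\partial(T)\ge12+4-10=6$.

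\medskip
\noindent\textit{Claim 2: } Let $T\subseteq V(X)\setminus\{z_0\}$ with
$|T|\ge4$. Let $\kappa$ be the number of edges of $X$ leaving $T$, and $\beta$
the number of $i\in I$ with $z_i\in T$. Then $\kappa\ge3$ and
$\kappa+\beta\ge6$.

\noindent\textit{Proof: } At most $\kappa+\beta$ edges of $X^+$ leave $T$, and
exactly $\kappa$ if $\beta=4$. So the claim holds if at least six edges of $X^+$
leave $T$. Otherwise, by Claim~1 and~\eqref{eq:forest}, the complement of $T$ in
$X^+$ is a path on at most three vertices containing $z_0$. No $z_i$ with
$i\in I$ is within distance~2 of $z_0$, so $\beta=4$ and $\kappa\ge3$.

\medskip
Now suppose that $S\subseteq V(G)\setminus\{s,t\}$ contains a cycle and has
$\partial(S)\le5$. Removing a vertex with at most one neighbour in $S$ decreases
$\partial(S)$, so we may assume that $S$ induces a graph of minimum degree at
least~2. If $S$ meets $X$, then $S\cap X$ contains a cycle or a path between two
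of the $z_i$ with $i\in I$. It therefore has at least four vertices, and Claim~2
applies to it. The same is true of $X'$.

If $S$ meets both $X$ and $X'$, then $\partial(S)\ge3+3$. If it meets only one
of them, say $X$, then $\beta$ of the connecting paths start in $S$ and end
outside $S$, so $\partial(S)\ge\kappa+\beta\ge6$. Hence $S$ meets neither.

For each $b_i\in S$, two edges of its connecting path now leave $S$. So $S$
contains at most two of the $b_i$. Deleting $X$, $X'$ and the $b_i$ from $G$
leaves five components, namely the edges $a_1a_2$, $a_4a_5$, $a'_1a'_2$,
$a'_4a'_5$ and $w_1w_2$, and each $b_i$ has its neighbours in three different
components. A cycle in $S$ thus passes through two of the $b_i$ and through two
components adjacent to both. The first four components are adjacent to four
different pairs of $b_i$, each pair consisting of two vertices of different
colours. So the cycle uses one of these four components and the edge $w_1w_2$.
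Each of $w_1,w_2$ then has a neighbour $b_j\notin S$, and
$\partial(S)\ge4+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $M$ be a cycle of length $2m$ in which every second edge is doubled; for
$m=1$ this means two vertices joined by three edges. Then $M$ is bipartite and
$M^\circ$ is 2-connected. The graph $\Gamma=\cS(G,M)$ has
$6m\cdot48+2m\cdot3=294m$ vertices. It is bipartite: give each junction vertex
the colour of its vertex of $M$, and colour each adjacent brick so that its
ports have the other colour. The statements about cycles and paths follow from
Lemmas~\ref{lem:deficit} and~\ref{lem:GK}.

Apply Lemma~\ref{lem:criterion} with $k=6$, taking the bricks as cells
(Lemma~\ref{lem:sixcell}) and the junction vertices as joints. Condition (i) is
clear. A set $U$ as in (ii) divides the edges of $M^\circ$ into two non-empty
classes. As $M^\circ$ is 2-connected, at least two of its vertices are mixed,
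and $\partial(U)\ge6$.
\end{proof}

\section{Non-hamiltonian cyclically 7-connected cubic graphs}
\label{sect:seven}

The Coxeter graph $C$ has the vertices $p_i,q_i,r_i,h_i$ and the edges
\[
p_ip_{i+1},\quad q_iq_{i+2},\quad r_ir_{i+3},\quad h_ip_i,\quad h_iq_i,\quad
h_ir_i \qquad (i\in\mathbb{Z}_7).
\]
It is non-hamiltonian~\cite{Tutte60}, vertex-transitive and of girth~7. The
cyclic connectivity of a connected vertex-transitive cubic graph equals its
girth~\cite{NS}, so $C$ is cyclically 7-connected. The vertices at distance~4
from $h_0$ are the ends of the three edges $p_3p_4$, $q_1q_6$ and $r_2r_5$.

Take five copies $C_1,\dots,C_5$ of $C$ and write $v^j$ for the copy of $v$ in
$C_j$. Table~\ref{tab:cells} defines a subgraph $P_j$ of each $C_j$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
 & deleted vertices & further deleted edges & vertices of degree 2 & order\\
\hline
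$P_1,P_4$ & $h_0,p_3,p_4$ & none & $p_0,q_0,r_0,p_2,h_3,p_5,h_4$ & 25\\
$P_2$ & $h_0,p_0,q_0$ & $r_2r_5$ & $r_0,p_1,p_6,q_2,q_5,r_2,r_5$ & 25\\
$P_3,P_5$ & $h_0$ & $p_3p_4,\ q_1q_6$ & $p_0,q_0,r_0,p_3,p_4,q_1,q_6$ & 27
\end{tabular}
\caption{Five subgraphs of the Coxeter graph.}
\label{tab:cells}
\end{table}

\begin{lemma}\label{lem:sevencell}
Each $P_j$ is a 7-cell.
\end{lemma}

\begin{proof}
By inspection, the seven listed vertices are pairwise non-adjacent in $P_j$. Let
$S\subseteq V(P_j)$ contain a cycle and put $T=V(C)\setminus S$, so that
$h_0\in T$. Let $\delta$ be the number of edges of $C$ between $S$ and $T$. In
$P_j$ we have $\partial(S)=\delta+2f$, where $f$ counts the further deleted
edges with both ends in $S$.

We may assume that $\delta\le6$. Then $T$ induces a forest in $C$, and
by~\eqref{eq:forest} this forest consists either of two isolated vertices or of
one tree on at most four vertices. In the first case $j\in\{3,5\}$, $\delta=6$
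and $f\ge1$. In the second case $T$ has no vertex at distance~4 from $h_0$. This
excludes $j\in\{1,4\}$. It gives $\delta\ge5$ and $f=1$ for $j=2$, and
$\delta\ge3$ and $f=2$ for $j\in\{3,5\}$. In all cases $\partial(S)\ge7$.
\end{proof}

Let $D$ consist of $P_1,\dots,P_5$, the twelve edges of Table~\ref{tab:edges},
and three new vertices $s,t,x$ with the neighbourhoods
\[
N(s)=\{p_0^1,q_0^1,r_0^1\},\qquad
N(t)=\{p_2^4,h_3^4,p_0^5,q_0^5,r_0^5\},\qquad
N(x)=\{r_0^2,r_0^3,r_0^4\}.
\]
See Figure~\ref{fig:D}. The graph $D$ has 132 vertices. The vertex $t$ has
degree~5 and all others have degree~3.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|c}
cells & first edge & second edge & deleted common neighbour\\
\hline
$P_1,P_2$ & $p_2^1r_2^2$ & $h_3^1r_5^2$ & $p_3^1$\\
$P_1,P_3$ & $p_5^1p_3^3$ & $h_4^1p_4^3$ & $p_4^1$\\
$P_2,P_3$ & $q_2^2q_1^3$ & $q_5^2q_6^3$ & $q_0^2$\\
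$P_2,P_5$ & $p_1^2q_1^5$ & $p_6^2q_6^5$ & $p_0^2$\\
$P_4,P_5$ & $p_5^4p_3^5$ & $h_4^4p_4^5$ & $p_4^4$\\
$P_3,P_4$ & $p_0^3p_0^4$ & $q_0^3q_0^4$ & $h_0^3$
\end{tabular}
\caption{The edges of $D$ between cells. In each row, the two ends in the first
cell are adjacent in the Coxeter graph to the vertex in the last column.}
\label{tab:edges}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[cell/.style={draw,circle,minimum size=9mm},
  dot/.style={fill,circle,inner sep=1.8pt},
  num/.style={fill=white,inner sep=2pt,font=\small}]
\node[dot,label=left:$s$] (s) at (-2.2,0) {};
\node[cell] (P1) at (0,0) {$P_1$};
\node[cell] (P2) at (2.2,1.4) {$P_2$};
\node[cell] (P3) at (2.2,-1.4) {$P_3$};
\node[cell] (P5) at (6,1.4) {$P_5$};
\node[cell] (P4) at (6,-1.4) {$P_4$};
\node[dot,label=above right:$x$] (x) at (4.1,0) {};
\node[dot,label=right:$t$] (t) at (8.2,0) {};
\draw (s)--node[num]{3}(P1);
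\draw (P1)--node[num]{2}(P2);
\draw (P1)--node[num]{2}(P3);
\draw (P2)--node[num]{2}(P3);
\draw (P2)--node[num]{2}(P5);
\draw (P3)--node[num]{2}(P4);
\draw (P4)--node[num]{2}(P5);
\draw (P4)--node[num]{2}(t);
\draw (P5)--node[num]{3}(t);
\draw (x)--(P2);
\draw (x)--(P3);
\draw (x)--(P4);
\end{tikzpicture}
\caption{The graph $D$. A numbered line stands for that many edges.}
\label{fig:D}
\end{figure}

We will derive $D$ from the five Coxeter graphs by two operations. Let $F,F'$ be
disjoint multigraphs, $uv$ an edge of $F$, and $u',v'$ distinct vertices of
$F'$. To \emph{replace $uv$ by $(F',u',v')$} is to delete $uv$ and then identify
$u$ with $u'$ and $v$ with $v'$. To \emph{split off} two edges $uw,wv$ at $w$ is
to delete them and add an edge $uv$, keeping the vertex $w$.

\begin{lemma}\label{lem:operations}
If neither $F$ nor $F'$ is supereulerian, then neither is the result of
replacing $uv$ by $(F',u',v')$. If $F$ is not supereulerian, then neither is the
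result of splitting off two of its edges.
\end{lemma}

\begin{proof}
Let $H$ be a connected spanning even subgraph after the replacement, and let
$H_1$ and $H_2$ be its parts in $F-uv$ and $F'$. Each component of $H_1$ or
$H_2$ contains $u$ or $v$, and only $u$ and $v$ can have odd degree in them. If
they have odd degree in $H_1$, then $H_1+uv$ shows that $F$ is supereulerian.
Otherwise $H_1$ and $H_2$ are both even. A path from $u$ to $v$ in $H$ lies in
one of them, which is then connected. So $F$ or $F'$ is supereulerian.

For the second statement, take a connected spanning even subgraph after the
splitting. If it uses the new edge $uv$, use $uw$ and $wv$ instead. This shows
that $F$ is supereulerian.
\end{proof}

\begin{lemma}\label{lem:D}
The graph $D$ is not supereulerian.
\end{lemma}

\begin{proof}
Define four graphs as follows.
\begin{itemize}
\itemsep=0pt
\item $F_1$: in $C_2$, replace $h_0^2q_0^2$ by $(C_3,h_0^3,q_1^3)$.
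\item $F_2$: in $C_1$, replace $p_3^1p_4^1$ by $(F_1,r_2^2,p_3^3)$.
\item $F_3$: in $C_4$, replace $p_3^4p_4^4$ by $(C_5,h_0^5,p_3^5)$.
\item $F_4$: in $F_2$, replace $h_0^2p_0^2$ by $(F_3,h_0^4,q_1^5)$.
\end{itemize}
By Lemma~\ref{lem:operations}, none of them is supereulerian. In $F_4$ put
$s=h_0^1$, $t=p_3^4=h_0^5$ and $x=h_0^2=h_0^3=h_0^4$. The other identified
vertices are
\[
p_3^1=r_2^2,\qquad p_4^1=p_3^3,\qquad q_0^2=q_1^3,\qquad
p_0^2=q_1^5,\qquad p_4^4=p_3^5 .
\]
They have degree~5 and correspond, in this order, to the first five rows of
Table~\ref{tab:edges}. Each is incident with the first edge of its row and
adjacent to both ends of the second edge. Create that second edge by splitting
off. Finally, create the two edges of the last row by splitting off twice at
$x$. The result is $D$, and Lemma~\ref{lem:operations} applies again.
\end{proof}

\begin{lemma}\label{lem:seven}
If $M$ is a 3-edge-connected cubic multigraph, then $\cS(D,M)$ and $\cS^+(D,M)$
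are cyclically 7-connected.
\end{lemma}

\begin{proof}
We first apply Lemma~\ref{lem:criterion} to $\Gamma=\cS(D,M)$. The cells are the
copies of $P_1,\dots,P_5$. The joints are the copies of $x$ and the junction
vertices, so (i) holds. Two edges between the same two cells are either middle
edges or form a row of Table~\ref{tab:edges}. In either case their ends in one
of the cells are neighbours of a deleted vertex of $C$. As $C$ has no 4-cycle,
(iii) holds.

For (ii), suppose that $U$ is a union of cells and joints, including some but
not all cells, with $\partial(U)\le6$. Call a brick \emph{divided} if some but
not all of its cells are in $U$. Consecutive cells in the cyclic order
$P_1,P_2,P_5,P_4,P_3$ are joined by two edges, so at least four edges inside a
divided brick leave $U$. Hence at most one brick is divided.

Suppose that no brick is divided. As $M^\circ$ is 2-connected, at least two of
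its vertices are mixed. If one of them is a vertex of $M$, then
$\partial(U)\ge5+3$. Otherwise the mixed vertices subdivide the edges of an edge
cut of $M$, and $\partial(U)\ge9$.

So exactly one brick is divided. There is no mixed vertex, since that would give
$\partial(U)\ge4+3$. The graph $M^\circ$ stays connected when one edge is
deleted, so the cells of all other bricks are on the same side, and we may
assume that they are outside $U$. Each junction vertex then has at least two
neighbours outside $U$, so we may assume that it is outside $U$ as well. If $U$
includes $P_1$ or $P_5$, then three edges leave both $U$ and the brick, and
$\partial(U)\ge4+3$. Thus the cells in $U$ are among $P_2,P_3,P_4$. If there is
only one, then $\partial(U)$ is 7 or 8, depending on whether $x\in U$. The cells
$P_2,P_3,P_4$ send $4,2,4$ edges, respectively, to $P_1$, $P_5$ and the junction
vertices. So if $U$ includes $P_2$ and $P_4$, then $\partial(U)\ge8$. If it
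includes $P_3$ and exactly one of $P_2,P_4$, then two more edges lead from $P_3$
to the other one, and $\partial(U)\ge4+2+2$. This proves (ii), so $\Gamma$ is
cyclically 7-connected.

Now suppose that a set $S^+$ in $\cS^+(D,M)$ has $\partial(S^+)\le6$, and that
both it and its complement contain a cycle. Then $S=S^+\cap V(\Gamma)$ has
$\partial(S)\le6$ in $\Gamma$. After passing to complements if necessary, $S$
induces a forest in $\Gamma$, and $|S|\le4$ by~\eqref{eq:forest}. A cycle in
$S^+$ must therefore use a rung. From each end of the rung it continues to an
inner port and then runs through a copy of $P_1$ to another terminal. If these
two passages are different, each has at least three vertices. If they are the
same, it is a path in $C-h_0$ between two neighbours of $h_0$, and it has at
least six vertices because $C$ has girth~7. Both contradict $|S|\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
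Let $M$ be a 3-edge-connected cubic multigraph on $2m$ vertices: three parallel
edges for $m=1$, the graph $K_4$ for $m=2$, and a prism for $m\ge3$. The graph
$\cS^+(D,M)$ has $6m\cdot130+2m\cdot5+3m\cdot2=796m$ vertices. It is cyclically
7-connected by Lemma~\ref{lem:seven}. The statements about cycles and paths
follow from Lemmas~\ref{lem:deficit} and~\ref{lem:D}.
\end{proof}

\section{Higher cyclic connectivity}
\label{sect:open}

The graphs of Theorem~\ref{thm:six} contain 6-cycles and those of
Theorem~\ref{thm:seven} contain 7-cycles, so their cyclic connectivities are
exactly 6 and~7. These short cycles lie inside the cells, and we have not been
able to remove them. Two questions therefore remain. Is every cyclically
7-connected bipartite cubic graph hamiltonian? Is every cyclically 8-connected
cubic graph hamiltonian? A positive answer would make the connectivity in
Theorem~\ref{thm:six}, respectively Theorem~\ref{thm:seven}, best possible.

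By~\cite{BGM} and Theorem~\ref{thm:six}, the smallest non-hamiltonian cyclically
6-connected bipartite cubic graph has between 50 and 294 vertices. Excluding the
value 50 is equivalent to showing that the Georges--Kelmans graph is the unique
smallest counterexample to Tutte's statement.

\end{document}
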